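# Information-stabilizing partitions: optimal fluctuations and the price of universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graves and Wong showed that conditioning on a small auxiliary variable makes the output of a memoryless channel information stable, whatever the input. We prove a version of their main theorem in which both the fluctuation and the number of cells have optimal order. We also reduce, by a power of the blocklength $n$, the cost of stabilizing all channels at once. For binary channels the cost falls from $n^{9/10}$ to the optimal $n^{1/2}$, up to logarithms. If the space of channels has dimension $d$, we prove that the cost is at least $n^{d/(d+2)-o(1)}$. This exponent is attained on average over the channel whenever the output alphabet is at least as large as the input alphabet.

## 1. Introduction

Let $X\in\mathcal X^n$ and $M_1,\dots,M_l$ be arbitrary discrete random variables, called a *source*. A channel $w$ is a stochastic matrix from $\mathcal X$ to $\mathcal Y$, where $q=|\mathcal Y|\ge2$ is finite. Let $Y_w$ be the output of $w^n$ on input $X$. Auxiliary variables $U$ are discrete and satisfy the Markov chain $(U,M_1,\dots,M_l)-X-Y_w$. We say that $U$ *refines* $V$ if $V$ is a function of $U$.

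Logarithms are natural unless stated otherwise. Write $h(\cdot)=-\log p(\cdot)$, and let $P_u,E_u,H_u$ denote probability, expectation and entropy given $U=u$. The aim is to find a small $U$ for which

$$D_{w,j}=h(Y_w|M_j,U)-H_U(Y_w|M_j)$$

is small. When $l=1$ we write $M$ and $D_w$.

### Previous results

Graves and Wong [1], refining their earlier work [2], proved the following.

* **Finitely many channels** [1, Theorem 11]. Given $k$ channels and $t\in(\log n,n/8)$, there is a function $V$ of the source with at most $(2n^3\log_2q)^{kl}$ values and the following property. For every refinement $U$, and every $u$ outside a small exceptional set,
$$|D_{w,j}|\le O\big(\sqrt{nt}\,\log(n/t)\big)+3h(u)$$
with $P_u$-probability at least $1-4e^{-t}$. The implied constant depends on the alphabets.
* **All channels** [1, Corollary 15]. Put $\varepsilon_n=n^{-1/(|\mathcal X|q+1)}$. A single $U$ with $\log|\mathcal U|=O(l\,n\varepsilon_n\log n)$ gives $|D_{w,j}|=O(l\,n\sqrt{\varepsilon_n}\log n)$ for every $w$, with failure probability $O(l2^{-n\varepsilon_n})$.

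These are the best general stabilization theorems I know of. Several other results are closely related.

* For a fixed channel with positive entries, the output log-likelihood is Lipschitz, hence sub-Gaussian given the input, with a channel-dependent constant (Polyanskiy and Verdú [3]).
* Liu, van Handel and Verdú [4] use reverse hypercontractivity to remove the logarithmic loss of the blowing-up method. For general channels their method gives a loss of order $\sqrt{qnt}$.
* For an i.i.d. sequence, the optimal alphabet dependence is $\log q$ (Zhao [5]).
* Alon et al. [6] construct uniformizing partitions for coordinate projections. Cao [7] develops second-order partition tools for a fixed finite set of outputs.

### New results

**Theorem 1 (finitely many channels).** For every source and any $k$ channels, there is a function $V$ of the source, with at most $\lceil\sqrt n\,\rceil^{kl}$ values, such that

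$$P_u\Big(|D_{w,j}|>37\sqrt{nt}\,\log q+t+h(u)\Big)\le4e^{-t}.$$

This holds for each of the $k$ channels, every $j$, every refinement $U$, every value $u$ and every $t\ge1$. The alphabet $\mathcal X$ may be countably infinite.

Proposition 6 shows that the fluctuation $\sqrt{nt}\log q$ and the cardinality $n^{kl/2}$ are both of optimal order.

In the next two theorems, $2\le|\mathcal X|<\infty$ and $n\ge4$. Let

$$d=|\mathcal X|(q-1)$$

be the dimension of the space of channels. Constants $C$ may depend on the alphabets, and on the set $\mathcal O$ where one is given, but never on the source.

**Theorem 2 (all channels).** For every source and every $K\in[2,\sqrt n]$, there is a function $V$ of the source with $\log|\mathcal V|\le ClK^{d-1}\log^2n$ such that

$$P_u\Big(|D_{w,j}|>C\sqrt{nt}+\frac{Cn\log n}{K}+t+h(u)\Big)\le4e^{-t}$$

for **every** channel $w$, every $j$, every refinement $U$, every $u$ and every $t\ge1$.

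Since refinements are allowed, the variable that stabilizes the messages in [1, Theorem 12] can be adjoined as in that paper.

**Theorem 3 (the price of universality).** Let $l=1$, and let $\mathcal O$ be a compact set of channels with nonempty interior. Let $dw$ denote $d$-dimensional Lebesgue measure.

(a) There are $\epsilon>0$ and $\Delta=n^{d/(d+2)-o(1)}$ such that, for all large $n$, some source has the following property. Every $U$ with $\log|\mathcal U|\le\Delta$ satisfies
$$\int_{\mathcal O}P(|D_w|>\Delta)\,dw\ge\epsilon .$$
If $d=2$, one can take $\Delta=\sqrt n$.

(b) Suppose all channels in $\mathcal O$ have positive entries and rank $|\mathcal X|$. Then every source has a function $U$ with
$$\log|\mathcal U|+\int_{\mathcal O}E|D_w|\,dw\le Cn^{d/(d+2)}\log n .$$

If $|\mathcal X|\le q$, the sets allowed in (b) exhaust the space of channels up to a null set. In that case $d/(d+2)$ is the exact average-case exponent.

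For the worst case, define the cost
$$\mathsf C_n=\sup_{(M,X)}\ \inf_U\Big[\log|\mathcal U|+\sup_wE|D_w|\Big].$$
Theorem 2 with $K=n^{1/d}$ and Theorem 3(a) give

$$n^{1-\frac2{d+2}-o(1)}\le\mathsf C_n\le Cn^{1-\frac1d}\log^2n. \tag{1}$$

The upper exponent given by [1, Corollary 15] is $1-1/(2|\mathcal X|q+2)$. For binary channels, (1) replaces $9/10$ by the exact value $1/2$. For $d\ge3$, (1) determines the power saving within a factor of two, and I do not determine the exact worst-case exponent.

## 2. A sub-Gaussian majorant

Put $L=\log q$.

**Lemma 4.** For every probability distribution $P$ on $\mathcal Y^n$, there is a probability distribution $R\ge P/4$ with $0\le-\log R\le3nL$ such that, for **every** product measure $\pi$ and every $t\ge1$,

$$\pi\big(|\log R-E_\pi\log R|>32L\sqrt{nt}\big)\le2e^{-t}. \tag{2}$$

We call $R$ a *majorant* of $P$. The proof uses a nonlinear analogue of the smoothing in [4], built on the inequality $z(2-z)\le1$ familiar from Talagrand's induction method [8].

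**Proof.** *Step 1: one letter.* Let $0<\theta\le1/(8L)$. For $f:\mathcal Y\to(0,\infty)$, put $S=\sum f$ and $p=f/S$, and define
$$Tf=S\,(2-p^\theta)^{-1/\theta}.$$
For any law $\pi$ on $\mathcal Y$, writing $z=E_\pi p^\theta$,

$$E_\pi f^\theta\cdot E_\pi(Tf)^{-\theta}=z(2-z)\le1. \tag{3}$$

We claim that

$$\textstyle\sum Tf\le e^{35\theta L^2}\sum f. \tag{4}$$

The function $\log(2-e^{-s})$ has value $0$ and derivative $1$ at $s=0$, and its second derivative is at least $-2$ for $s\ge0$. It is therefore at least $s-s^2$. With $a=-\log p(y)$, this gives $Tf(y)/S\le e^{-a+\theta a^2}$. There are three cases.

* If $a\le4L$, this is at most $p(y)e^{16\theta L^2}$.
* If $4L<a\le1/(2\theta)$, it is at most $p(y)+\theta a^2e^{-a/2}\le p(y)+9\theta/q$, because $a^2e^{-a/4}\le9$.
* If $a>1/(2\theta)$, then, since $(2-p^\theta)^{-1/\theta}$ increases in $p$, we have $Tf(y)/S\le e^{-1/(4\theta)}\le8\theta/q$.

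Summing gives $\sum Tf/S\le e^{16\theta L^2}+9\theta$. This proves (4), since $9\le19L^2$.

*Step 2: tensorization.* Let $f_0$ be a positive probability distribution on $\mathcal Y^n$. Obtain $f_i$ from $f_{i-1}$ by applying $T$ in coordinate $i$, with the other coordinates fixed. Fix a product measure $\pi$, and let subscripts on $E$ indicate the coordinates integrated.

The harmonic mean $g\mapsto(E_{<i}\,g^{-1})^{-1}$ is concave. Jensen's inequality and (3) give

$$E_i\big[(E_{<i}f_{i-1}^{-\theta})^{-1}\big]\le\Big(E_{<i}\big[(E_if_{i-1}^\theta)^{-1}\big]\Big)^{-1}\le(E_{\le i}f_i^{-\theta})^{-1}.$$

So $E_{>i}[(E_{\le i}f_i^{-\theta})^{-1}]$ is nondecreasing in $i$, and hence $E_\pi f_0^\theta\cdot E_\pi f_n^{-\theta}\le1$.

Put $\Phi_\theta(f_0)=f_n/\sum f_n$. This map is continuous and does not depend on $\pi$. By (4),

$$E_\pi f_0^\theta\cdot E_\pi\Phi_\theta(f_0)^{-\theta}\le e^{35n\theta^2L^2}. \tag{5}$$

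*Step 3: a fixed point.* Let $J=\lfloor\sqrt n\rfloor$ and $\theta_j=j/(8L\sqrt n)$ for $1\le j\le J$. Apply Brouwer's theorem on the set of probability vectors bounded below by $q^{-n}/4$. It gives a solution of

$$R=\tfrac14P+\tfrac14q^{-n}+\frac1{2J}\sum_{j=1}^J\Phi_{\theta_j}(R).$$

The pointwise bounds on $R$ follow. Since $R\ge\Phi_{\theta_j}(R)/(2J)$, inequality (5) gives

$$E_\pi R^{\theta_j}\cdot E_\pi R^{-\theta_j}\le(2J)^{\theta_j}e^{35j^2/64}\le e^{j^2}.$$

With $Z=\log R-E_\pi\log R$, the left side equals $E_\pi e^{\theta_jZ}\,E_\pi e^{-\theta_jZ}$. Each factor is at least $1$, so each is at most $e^{j^2}$. For $1\le t\le n$, Markov's inequality with $j=\lfloor\sqrt t\rfloor\ge\sqrt t/2$ gives (2). For $t>n$, (2) follows from $|Z|\le3nL$. ∎

## 3. Proof and sharpness of Theorem 1

Fix one channel and one message, and drop their indices.

**Lemma 5.** Fix $u$. Suppose probability distributions $R_m$ satisfy $p(y|m)\le\kappa R_m(y)$ whenever $p(m|u)>0$. Put
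$$\xi=\log\frac{p(Y|M,u)}{R_M(Y)},\qquad b=h(u)+\log\kappa .$$
Then $0\le E_u\xi\le b$, and $P_u(\xi\notin[-t,b+t])\le2e^{-t}$ for all $t\ge0$.

**Proof.** The mean $E_u\xi$ is an average of relative entropies, so it is nonnegative. Also $E_ue^{-\xi}\le1$, which gives the lower tail.

Since $p(y|m,u)\le p(y|m)/p(u|m)$, we have $\xi\le b+\log[p(M)/p(M|u)]$. Hence $E_ue^{\xi-b}\le1$. Jensen's and Markov's inequalities give the remaining claims. ∎

Taking $R_m=p(\cdot|m)$ and using $P(h(U)>\log|\mathcal U|+t)\le e^{-t}$, we obtain

$$P\big(|h(Y|M,U)-h(Y|M)|>\log|\mathcal U|+2t\big)\le3e^{-t}. \tag{6}$$

Now suppose that the $R_m$ in Lemma 5 also satisfy (2). Put $F=E[-\log R_M(Y)\mid M,X]$. On $\{U=u\}$,

$$D=\big(-\log R_M(Y)-F\big)+(F-E_uF)-(\xi-E_u\xi).$$

Given $(U,M,X)$, the law of $Y$ is a product measure, so (2) controls the first term. If $F$ lies in an interval of length $\eta$ on $\{U=u\}$, then for $t\ge1$,

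$$P_u\big(|D|>32L\sqrt{nt}+\eta+\log\kappa+t+h(u)\big)\le4e^{-t}. \tag{7}$$

Without the interval assumption, integrating the tails gives, for any number $\hat F$,

$$E_u|D|\le C\sqrt n+2E_u|F-\hat F|+\log\kappa+h(u). \tag{8}$$

**Proof of Theorem 1.** For each pair $(w,j)$, let $R_m$ be a majorant of the law of $Y_w$ given $M_j=m$. The corresponding $F$ lies in $[0,3nL]$. Divide this range into $\lceil\sqrt n\rceil$ equal intervals, and let $V$ record the interval containing $F$ for each of the $kl$ pairs. Apply (7) with $\eta=3L\sqrt n$ and $\log\kappa=\log4\le2L$. ∎

**Proposition 6 (sharpness).**

(i) There are absolute constants $c_0,t_0>0$ such that, for every $q$, some source and channel satisfy $P_u(|D|>c_0\sqrt{nt}\log q)>4e^{-t}$ for all $U$, all $u$ and all $t_0\le t\le n$.

(ii) Fix $k,l$ and $C_0$. There are $k$ binary-output channels and a sequence of sources such that every $U$ with $P(\max_{w,j}|D_{w,j}|\le C_0\sqrt n)\ge1/2$ has $\Omega(n^{kl/2})$ values.

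**Proof.** (i) Take a constant input whose output letters have law $(\frac23,\frac1{3(q-1)},\dots,\frac1{3(q-1)})$. Then $Y$ is independent of $U$, and
$$D=(N-n/3)\log(2q-2),\qquad N\sim\mathrm{Bin}(n,1/3).$$
The claim follows from the standard bound $P(N>n/3+x\sqrt n)\ge c_1e^{-C_1x^2}$ for $0\le x\le\sqrt n/2$, where $c_1,C_1$ are absolute constants.

(ii) Let $X$ be a $k\times n$ binary array, and let channel $i$ output row $i$. Form $l$ disjoint column intervals of length $n'=\lfloor n/l\rfloor$, and set any remaining columns to zero. Let the $N_{ij}$ be independent and uniform on $\{1,\dots,n'\}$. In row $i$ and interval $j$, place $N_{ij}$ fair bits followed by zeros. Let $M_j$ consist of the matrix $N$ and all entries outside interval $j$.

Then $h(Y_i|M_j)=N_{ij}\log2$. We may assume $|\mathcal U|\le n^{kl}$. By (6), for large $n$, with probability at least $1/3$ the matrix $N$ lies in a box of side $O(\sqrt n)$ determined by $U$. Each such box has probability $O(n^{-kl/2})$. ∎

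## 4. Profiles obey entropy inequalities

To treat all channels, we must describe $F$ economically as a function of $w$. We first prove inequalities for the entropy $H(\nu w^n)$ of the output under an arbitrary input law $\nu$. We then transfer them to $F$.

### 4.1 Two inequalities

Suppose $\|w-w'\|_\infty\le\delta$ with $\delta\ge1/n$. Coupling the outputs letter by letter and applying Fano's inequality gives

$$|H(\nu w^n)-H(\nu w'^n)|\le Cn\delta\log n. \tag{9}$$

Call a direction $v$ *degrading at $w$* if $w+\epsilon v=wG$ for some stochastic matrix $G$ and some $\epsilon>0$. The same then holds for all smaller $\epsilon$. The sign argument in the next lemma is akin to the monotonicity of generalized EXIT functions [9].

**Lemma 7.** Let $v,v'$ be degrading at $w$ and vanish wherever $w$ does. Then

$$\partial_v\partial_{v'}H(\nu w^n)\le n\sup_\rho\Big(-\sum_y\frac{(\rho v)(y)\,(\rho v')(y)}{(\rho w)(y)}\Big),$$

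where $\rho$ ranges over laws on $\mathcal X$ and terms $0/0$ are omitted.

**Proof.** Allow a separate channel in each coordinate. The entropy is smooth in the directions considered, and the left side is the sum of the terms $\partial^{(i)}_v\partial^{(j)}_{v'}H$.

For $i\ne j$, let $Y_i',Y_j'$ be independently degraded versions of $Y_i,Y_j$, and let $Z$ be the other outputs. By the chain rule and the Markov relations,

$$H(Y_i',Y_j'|Z)-H(Y_i',Y_j|Z)-H(Y_i,Y_j'|Z)+H(Y_i,Y_j|Z)=-I(Y_i;Y_j|Y_i',Y_j',Z)\le0.$$

So the off-diagonal terms are nonpositive.

For $i=j$, write $H(Y)=H(Y_{-i})+E\,H(\rho w_i)$, where $\rho$ is the law of $X_i$ given the other outputs $Y_{-i}$. Differentiating twice in $w_i$ gives the expectation of the expression in parentheses. ∎

### 4.2 Transfer to individual inputs

For a channel $w$, obtain $w^*$ by normalizing the rows of the matrix $\lceil qn\,w(y|x)\rceil$. Then $w\le(1+1/n)w^*$. Consequently $w^n\le e\,(w^*)^n$ and $\|w-w^*\|_\infty\le1/n$.

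Let $\mathcal N$ be a set of $n^{O(1)}$ channels containing every $w^*$. Fix an input law $\mu$. For $w\in\mathcal N$, let $R_w$ be a majorant of $\mu w^n$. For $w\notin\mathcal N$, put $R_w=R_{w^*}$. Thus $\mu w^n\le4eR_w$ for all $w$.

The *profile* of $x\in\mathcal X^n$ is the function

$$F_x(w)=-\sum_yw^n(y|x)\log R_w(y)\in[0,3nL].$$

By (2) and $w^n\le e(w^*)^n$, we have $|F_x(w)-F_x(w^*)|\le C\sqrt n$ for $w\notin\mathcal N$.

**Lemma 8.** Let $\mathcal I$ be a finite list of inequalities
$$\sum_{w\in\mathcal N}c_wH(\nu w^n)\le b,$$
each valid for all $\nu$ and with $\sum_w\max(c_w,0)\le2$. Put $\tau=2\log(8|\mathcal I|)$. Call $x$ *good* if $\sum_w c_wF_x(w)\le b+\tau$ for every inequality in the list. Then $\mu(\text{good})\ge1/2$.

**Proof.** Let $A$ be the set of $x$ violating one given inequality. Suppose $\mu(A)>0$, and put $\nu=\mu(\cdot|A)$. For $w\in\mathcal N$ we have $\nu w^n\le4R_w/\mu(A)$, so

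$$0\le E_\nu F_X(w)-H(\nu w^n)=\mathrm{KL}(\nu w^n\|R_w)\le\log\frac4{\mu(A)}.$$

Average the violated inequality over $\nu$, and subtract the valid inequality for $\nu$. This gives $\tau\le2\log(4/\mu(A))$, that is, $\mu(A)\le1/(2|\mathcal I|)$. Take a union bound. ∎

Our lists have size $n^{O(1)}$, so $\tau=O(\log n)$. They always include (9) for all pairs in $\mathcal N$. Hence every good profile satisfies, for all channels $w,w'$,

$$|F_x(w)-F_x(w')|\le Cn\delta\log n\quad\text{if }\|w-w'\|_\infty\le\delta\text{ and }\delta\ge n^{-1/2}. \tag{10}$$

### 4.3 Removing the bad inputs

For each $m$, apply Lemma 8 to the law of $X$ given $M=m$, and set $J=1$ on the good set. Repeat with the conditional law on the remainder, using its own majorants, and set $J=2$ on the new good set. Continue for $\lceil n\log_2q\rceil$ rounds, stopping if nothing remains. Set $J=\infty$ on what is left, so that $P(J=\infty)\le q^{-n}$.

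Suppose $U$ determines $J$. Replacing $M$ by $(M,J)$ then leaves $D_w$ unchanged. There are two kinds of values $u$.

* If $J<\infty$, the input has a good profile for its round. Each round keeps at least half of the remaining mass, so (7) and (8) apply with $\kappa=8e$ and $F=F_X(w)$.
* If $J=\infty$, then $h(u)\ge nL$. Since $0\le H_u(Y_w|M)\le nL$ and $P_u(h(Y_w|M,u)>nL+t)\le e^{-t}$, we have $P_u(|D_w|>h(u)+t)\le e^{-t}$.

It therefore remains only to encode good profiles, using a decoding rule that does not depend on $m$.

## 5. Proof of Theorem 2

It suffices to treat $l=1$ and take the product of the resulting variables. By changing constants, we may assume that $K$ is a power of two.

**Step 1: cover the channels by two-parameter families.** Let $b$ be a channel, and let $b_1,b_2$ be its columns for two fixed output letters $1,2$. For $s\in[0,1]^2$, define $w_{b,s}$ by replacing these columns with

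$$c_1=(1-s_1)b_1+s_2b_2,\qquad c_2=s_1b_1+(1-s_2)b_2.$$

Every channel $w$ has this form for some $b$ with $b_2(x_1)=b_1(x_2)=0$, where $x_1\ne x_2$. To see this, put $z(x)=w(1|x)/(w(1|x)+w(2|x))$, with $0/0=0$. Choose distinct $x_1,x_2$ that maximize and minimize $z$, and set $1-s_1=z(x_1)$ and $s_2=z(x_2)$. Write
$$z(x)=(1-s_1)\lambda(x)+s_2(1-\lambda(x)),$$
with $\lambda(x)\in[0,1]$, $\lambda(x_1)=1$ and $\lambda(x_2)=0$. Then split $w(1|x)+w(2|x)$ between $b_1(x)$ and $b_2(x)$ in the proportions $\lambda(x)$ and $1-\lambda(x)$.

There are $O(K^{d-2})$ channels $b$ with two such zeros and all entries in $K^{-1}\mathbb Z$. Add to $\mathcal N$ the channels $w_{b,s}$ for these $b$ and for $s\in\{0,1/K,\dots,1\}^2$. Every channel is within $C/K$ of one of them.

**Step 2: curvature within a family.** Fix $b$ and $\nu$, and put $g(s)=H(\nu w_{b,s}^n)$. With $r=1-s_1-s_2$,

$$r\,\partial_1c_1=-(1-s_2)c_1+s_2c_2,\qquad r\,\partial_2c_1=-s_1c_1+(1-s_1)c_2,$$

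while $c_1+c_2$ is constant. Thus $r\,\partial_1w_{b,s}$ and $r\,\partial_2w_{b,s}$ are degrading: each flips the letters $1,2$ at nonnegative rates.

Apply Lemma 7 on the open square, dividing by $r^2$ and using continuity where $r=0$. This gives

$$\partial_1^2g\le0,\qquad\partial_2^2g\le0,\qquad\partial_1\partial_2g\le n\omega(s),\qquad \omega(s)=\frac1{1-s_1+s_2}+\frac1{1+s_1-s_2}. \tag{11}$$

For the last inequality, put $\beta_a=\rho b_a\in[0,1]$. The expression in Lemma 7 is $\beta_1\beta_2\big(1/(\rho c_1)+1/(\rho c_2)\big)$. Moreover $\rho c_1\ge(1-s_1+s_2)\beta_1\beta_2$ and $\rho c_2\ge(1+s_1-s_2)\beta_1\beta_2$.

Note that $\int_{[0,1]^2}\omega=4\log2$. Since $g$ is continuous on the closed square, (11) integrates to inequalities for the second differences of $g$ on the whole grid. Add these to $\mathcal I$.

**Step 3: variation of a good profile.** For good $x$, put $f(i)=F_x(w_{b,i/K})$ for $i\in\{0,\dots,K\}^2$. Put $\Lambda=n\log n/K$, and let $\nabla_a$ denote forward differences. Then

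$$|\nabla_af|\le C\Lambda,\qquad\nabla_a^2f\le\tau,\qquad\nabla_1\nabla_2f\le\tau+n\int_{\text{cell}}\omega .$$

Use $|z|=2\max(z,0)-z$, telescoping, and $K\tau\le C\Lambda$. We obtain

$$\sum_{\text{any line in direction }a}|\nabla_a^2f|\le C\Lambda,\qquad\sum_{\text{all cells}}|\nabla_1\nabla_2f|\le CK\Lambda. \tag{12}$$

**Step 4: encode the profile.** We use adaptive dyadic approximation, in the manner of Birman and Solomjak [10]. For a dyadic square $Q$ of side $\ell$, put

$$e(Q)=\sum_{\text{cells of }Q}|\nabla_1\nabla_2f|+\ell\sum_{\text{bottom edge}}|\nabla_1^2f|+\ell\sum_{\text{left edge}}|\nabla_2^2f|.$$

On $Q$, the function $f$ is within $e(Q)$ of the affine function that agrees with it at the three endpoints of the bottom and left edges. Indeed, with the lower left corner as origin, the first sum bounds $|f(i_1,i_2)-f(i_1,0)-f(0,i_2)+f(0,0)|$. The other two terms bound the errors of linear interpolation along those edges.

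The bottom and left edges of the squares of side $\ell$ lie on $2K/\ell$ lines. So (12) gives $\sum_Qe(Q)\le CK\Lambda$ at each scale.

Starting from the full square, split $Q$ into four whenever $\ell>1$ and $e(Q)>\Lambda$. At most $CK$ squares are split at each scale, so the resulting tree has $O(K\log K)$ nodes. Record the tree and the integer parts of $f$ at the corners of its leaves. This takes $O(K\log^2n)$ bits and determines $f$ within $\Lambda+3$.

Let $V$ consist of $J$ and these records for all $O(K^{d-2})$ choices of $b$. Then $\log|\mathcal V|\le CK^{d-1}\log^2n$. When $J<\infty$, (10) shows that $V$ determines $F_X(w)$ within $C\Lambda$ for every channel $w$. Inequality (7) and Section 4.3 finish the proof. ∎

## 6. Proof of Theorem 3(b)

We may assume that $n$ is large. Let $w_0\in\mathcal O$. Since $w_0$ has a right inverse, the map $G\mapsto w_0G$ sends the $q\times q$ matrices with zero row sums onto the tangent space of channels. The matrices with positive off-diagonal entries form an open subset of the domain. We can therefore choose a basis $v_a=w_0G_a$, $1\le a\le d$, with each $G_a$ of this kind.

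For $w$ near $w_0$, let $w^+$ be a right inverse depending continuously on $w$. Then
$$v_a=w\,[G_a+w^+(v_a-wG_a)].$$
The matrix in brackets still has zero row sums and positive off-diagonal entries. So every $v_a$ is degrading throughout a neighbourhood of $w_0$.

By compactness, it suffices to treat one parallelepiped $w(s)=w_1+\sum_a s_av_a$, $s\in[0,1]^d$, of positive channels on which the rescaled $v_a$ are all degrading. For $g(s)=H(\nu w(s)^n)$, Lemma 7 gives
$$\partial_a\partial_bg\le Cn\qquad\text{for all }a,b.$$

Choose integers $K\asymp n^{1/(d+2)}$ and $\ell$ with $N=K\ell\asymp\sqrt n$. Add the channels $w(i/N)$, $i\in\{0,\dots,N-1\}^d$, to $\mathcal N$, and add their second-difference inequalities to $\mathcal I$.

For good $x$, the function $f(i)=F_x(w(i/N))$ satisfies $\nabla_a\nabla_bf\le C\log n$. By (10), it also satisfies $|\nabla_bf|\le C\sqrt n\log n$. Telescoping in direction $a$ gives

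$$\sum|\nabla_a\nabla_bf|\le CN^d\log n. \tag{13}$$

On a discrete box with sides at most $\ell$, every function $\phi$ with mean $\bar\phi$ satisfies
$$\sum|\phi-\bar\phi|\le\ell\sum_a\sum|\nabla_a\phi|.$$
This follows by averaging one coordinate at a time.

Split the grid into $K^d$ boxes of side $\ell$. In each box, apply this inequality first to each $\nabla_af$, and then to $f$ minus the linear function with slopes $\overline{\nabla_af}$. We obtain an affine function $f_0$ on the box with

$$\sum|f-f_0|\le\ell^2\sum_{a,b}\sum|\nabla_a\nabla_bf|.$$

By (13), the mean error over the whole grid is $O(\ell^2\log n)$. Rounding the coefficients of each $f_0$ to integers, in coordinates based at a corner of its box, adds $O(\ell)$.

Let $U$ record $J$ and these integers, so that $\log|\mathcal U|=O(K^d\log n)$. Both $K^d$ and $\ell^2$ have order $n^{d/(d+2)}\ge\sqrt n$. When $J<\infty$, (10) shows that $U$ determines a function $\hat F$ with

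$$\int|F_X(w)-\hat F(w)|\,dw\le Cn^{d/(d+2)}\log n .$$

Integrate (8) over $w$ and average over $u$, using $Eh(U)\le\log|\mathcal U|$ and Section 4.3. ∎

## 7. Proof of Theorem 3(a)

If $d=2$, take a constant input. Then $U$ has no effect. For almost every $w$, the variable $D_w/\sqrt n$ has a nondegenerate normal limit, and Fatou's lemma gives the claim.

Now let $d\ge3$. In this section information is measured in bits, which changes only constants. We hide $K^d$ independent bits in a source of length $K^{d+2+o(1)}$, in such a way that stabilizing variables must reveal a constant fraction of them.

We use the following theorem on non-monotone secret sharing.

**Theorem (Liu, Vaikuntanathan and Wee [11]).** For every $\phi:\{0,1\}^r\to\{0,1\}$, a secret bit can be randomly encoded into shares $(s_{i,0},s_{i,1})_{i\le r}$, of total length $2^{O(\sqrt r\log r)}$, with the following property. For each $z\in\{0,1\}^r$, the shares $(s_{i,z_i})_{i\le r}$ determine the secret if $\phi(z)=1$, and are independent of it if $\phi(z)=0$.

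### 7.1 Mutual informations as coordinates

Choose a positive channel $w_0$ in the interior of $\mathcal O$ whose columns are pairwise non-proportional. This is a generic condition. We claim that the differentials at $w_0$ of the single-letter mutual informations $I(P,\cdot)$ span the cotangent space.

Suppose a tangent direction $v$ annihilates all of them. Then

$$\sum_y(Pv)(y)\log(Pw_0)(y)=\sum_{x,y}P(x)v(y|x)\log w_0(y|x)$$

for all input laws $P$. Because $v$ has zero row sums, the identity extends to all positive vectors $P$.

Replace $P$ by $P+zP'$, with $P,P'$ positive, and differentiate twice in $z$. Put $\alpha=Pv$, $\alpha'=P'v$ and $z_y=-(Pw_0)(y)/(P'w_0)(y)$. We obtain the identity of rational functions

$$\sum_y\Big[\frac{\alpha'_y}{z-z_y}-\frac{\alpha_y+z_y\alpha'_y}{(z-z_y)^2}\Big]=0.$$

For generic $P,P'$ the poles $z_y$ are distinct, so $\alpha=\alpha'=0$. Hence $v=0$, proving the claim.

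We can therefore choose laws $P_1,\dots,P_d$ such that the functions $I_a(w)=I(P_a,w)$ are smooth coordinates on a small closed ball $\mathcal O'\subset\mathcal O$ of positive channels around $w_0$. Each $I_a(w_0)$ is positive, since otherwise $w_0$ would be a minimum of $I_a$ and its differential would vanish. Shrink $\mathcal O'$ so that all $I_a$ are positive on it.

Put $I_0=\sum_{a=1}^dI_a$. Fix a negative power of two $\lambda$ with $\lambda I_0\le1/2$ on $\mathcal O'$.

### 7.2 The hidden variables

Let $K$ be a large power of two, write $[K]=\{1,\dots,K\}$, and let $\sigma:[K]^d\to\{0,1\}$ be uniformly random. From now on $a$ ranges over $1,\dots,d-1$. Entropies in this subsection are computed for fixed $\sigma$.

Independently for each $T\in[K]$, share a fair bit $S_T$ using the cited theorem for the function $\sigma(T,\cdot)$. This function has $d-1$ groups of $\log_2K$ input bits. Let $W_T$ consist of $S_T$ and all its shares. It has at most $c=K^{o(1)}$ bits, where $c$ is a positive integer.

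Let $W_T(a,k)$ be the shares selected in group $a$ by the binary digits of $k-1$. Then $(W_T(a,k_a))_a$ determines $S_T$ if $\sigma(T,k_1,\dots,k_{d-1})=1$, and is independent of $S_T$ otherwise. For $T>K$, let all these strings be empty.

For $i,i'\in[K]$, define the *packet*

$$m^a_{i,i'}=\big(W_{i+i'}(a,i),\ W_{i+i'-1}\big),$$

padded to $2c$ bits. Let $r^a_{i,i'}$ be independent uniform strings of $2c$ bits, and put $A=c\log_2K$. Define $2(d-1)$ *chains* of variables:

* $Z^{a,+}_i$ consists of $(r^a_{i,i'})_{i'\in[K]}$ and $A(2i-1)$ fresh fair bits.
* $Z^{a,-}_{i'}$ consists of $(r^a_{i,i'}\oplus m^a_{i,i'})_{i\in[K]}$ and $A(2i'-1)$ fresh fair bits.

For $j=(j_a^\pm)\in\{0,\dots,K\}^{2(d-1)}$, let $Z_{\le j}$ collect the first $j_a^\pm$ variables of each chain $(a,\pm)$. Call the packet $m^a_{i,i'}$ *opened* if $i\le j_a^+$ and $i'\le j_a^-$. Then $Z_{\le j}$ is in bijection with the opened packets together with

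$$\Psi(j)=\sum_a\Big[A(j_a^+)^2+A(j_a^-)^2+2c\big(Kj_a^++Kj_a^--j_a^+j_a^-\big)\Big]$$

fair bits that are independent of all the $W_T$.

Let $\Gamma_1(j)$ be the entropy of the opened packets, and let $\Gamma_2(j)$ be their entropy given all the $S_T$. Both lie in $[0,cK]$.

Suppose all coordinates of $j$ are positive, and put $s=\max_a(j_a^++j_a^-)$. The opened packets then amount to $W_1,\dots,W_{s-1}$ and part of $W_s$. Thus, for any two vectors $j,j'$ with positive coordinates,

$$|\Gamma_i(j)-\Gamma_i(j')|\le2c\|j-j'\|_1\qquad(i=1,2). \tag{14}$$

For $z=(T,k_1,\dots,k_{d-1})$ with $1\le k_a<T\le K$, define $j^z$ by $j_a^+=k_a$ and $j_a^-=T-k_a$. At $j^z$, the opened part of $W_T$ is exactly $(W_T(a,k_a))_a$. Therefore

$$\Gamma_1(j^z)-\Gamma_2(j^z)=T-1+\sigma(z). \tag{15}$$

### 7.3 The source and its output spectrum

Given $\sigma$, take $B=K^d$ independent copies of this construction. Bold letters denote all $B$ copies. Put $N=\lambda ABK$.

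Generate a random codebook $\mathcal C$, independently of everything above, as follows. For each chain $(a,\pm)$, each $i\in[K]$, and each bit string of the length of $(\mathbf Z^{a,\pm}_1,\dots,\mathbf Z^{a,\pm}_i)$, draw an independent codeword with independent letters. In fixed positions, it has $N$ letters of law $P_b$ for each $b\in[d]\setminus\{a\}$, and $(1\pm1)N$ letters of law $P_a$.

The input $X$ has one block for each triple $(a,\pm,i)$. That block is the codeword indexed by the actual prefix $(\mathbf Z^{a,\pm}_1,\dots,\mathbf Z^{a,\pm}_i)$. The total length is $2d(d-1)KN=K^{d+2+o(1)}$.

Given $n$, take the largest power of two $K$ for which this length is at most $n$, and pad with a fixed letter. Then $B=n^{d/(d+2)-o(1)}$. Since $d\ge3$, we have $\sqrt{n\log n}=o(B)$.

Consider the two messages $M_1=(\sigma,\mathcal C)$ and $M_2=(\sigma,\mathbf S,\mathcal C)$, where $\mathbf S$ collects all the secret bits. Put

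$$G_w(j)=\Psi(j)-\lambda AK\sum_a\big[(I_0+I_a)j_a^++(I_0-I_a)j_a^-\big].$$

**Lemma 9.** There is a deterministic function $h_0(w)$ such that, for $i=1,2$ and uniformly in $w\in\mathcal O'$, with probability $1-o(1)$,

$$h(Y_w|M_i)=h_0(w)+B\min_j\big[G_w(j)+\Gamma_i(j)\big]+O(\sqrt{n\log n}).$$

**Proof.** Write $Y=Y_w$ and $M=M_i=(M^0,\mathcal C)$, and put $\pi_j=p(\mathbf Z_{\le j}|M^0)$. Define a product measure $Q_j$ on $\mathcal Y^n$ as follows. At a position $t$ in one of the first $j_a^\pm$ blocks of chain $(a,\pm)$, its factor is $w(\cdot|X_t)$. At every other position, its factor is the unconditional law of $Y_t$. There are $n^{O(1)}$ vectors $j$.

*Lower bound on $p(Y|M)$.* We have $p(Y|M)\ge\pi_j\,p(Y|M,\mathbf Z_{\le j})$. Since $Q_j$ is determined by $(M,\mathbf Z_{\le j})$, the last factor is at least $2^{-s}Q_j(Y)$ except with probability $2^{-s}$.

*Upper bound on $p(Y|M)$.* Write
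$$p(Y|M)=\sum_{\mathbf z}p(\mathbf z|M^0)\,w^n(Y|x(\mathbf z)),$$
where $x(\mathbf z)$ is the encoding of $\mathbf z$. Group the $\mathbf z$ by the vector $j$ of lengths of their longest common prefixes with $\mathbf Z$ in the chains. Group $j$ has weight at most $\pi_j$. Its members use the transmitted codewords in the first $j_a^\pm$ blocks of each chain, and untransmitted codewords in all later blocks. Averaging over the untransmitted codewords gives

$$E\big[p(Y|M)\mid M^0,\mathbf Z,X,Y\big]\le\sum_j\pi_jQ_j(Y).$$

By Markov's inequality and a union bound, with probability $1-o(1)$,

$$h(Y|M)=\min_j\big[-\log\pi_j-\log Q_j(Y)\big]+O(\log n).$$

*Concentration.* Averaged over the codebook, the pairs $(X_t,Y_t)$ are independent. So $-\log Q_j(Y)$ is a sum of $n$ independent, uniformly bounded terms. Its mean is
$$h_0(w)-N\sum_{a,\pm}(I_0\pm I_a)j_a^\pm,\qquad\text{where }h_0(w)=\sum_tH(Y_t).$$

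Given $\sigma$, the variable $-\log\pi_j$ equals $B\Psi(j)$ plus a sum of at most $BK$ independent terms, with total mean $B\Gamma_i(j)$. Each term is the self-information of the opened part of one copy of some $W_T$, conditioned on its secret bit if $i=2$. It is nonnegative and exceeds $c+s$ with probability at most $2^{-s}$.

Since $c^2BK=O(n)$, the Hoeffding and Bernstein inequalities show that both sums are within $O(\sqrt{n\log n})$ of their means, simultaneously for all $j$, with probability $1-o(1)$. ∎

### 7.4 Reading the hidden bits

Since $c/A\to0$, the quadratic $G_w$ is strictly convex for large $K$. Its real minimizer $\tilde j$ satisfies

$$\tilde j_a^++\tilde j_a^-=K\,\frac{\lambda AI_0-2c}{A-c},\qquad\tilde j_a^+-\tilde j_a^-=K\,\frac{\lambda AI_a}{A+c}.$$

The sum does not depend on $a$; call it $\tilde T$. Put $\Theta(w)=(\tilde T,\tilde j_1^+,\dots,\tilde j_{d-1}^+)$. Then $\Theta/K$ is an affine function of the coordinates $I_1,\dots,I_d$. It converges to the invertible map
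$$\lambda\Big(I_0,\frac{I_0+I_1}2,\dots,\frac{I_0+I_{d-1}}2\Big).$$

Recall that $0<I_a<I_0$ and $\lambda I_0\le1/2$ on $\mathcal O'$. It follows that, for some fixed $\eta\in(0,1)$ and all large $K$, there is a set $\mathcal Z\subset[K]^d$ with these properties:

* $|\mathcal Z|\ge\eta K^d$.
* For $z\in\mathcal Z$, all coordinates of $j^z$ are at least $\eta K$.
* For $z\in\mathcal Z$, the disjoint sets $\mathcal O_z=\{w\in\mathcal O':\|\Theta(w)-z\|_\infty\le1/10\}$ each have volume at least $\eta K^{-d}$.

Let $w\in\mathcal O_z$. Then $\|\tilde j-j^z\|_\infty\le1/5$. So every integer vector $y$ satisfies

$$G_w(j^z+y)-G_w(j^z)\ge\big(\tfrac35A-O(c)\big)\|y\|_2^2.$$

Whenever $j^z+y$ is in the grid, we also have $|\Gamma_i(j^z+y)-\Gamma_i(j^z)|=O(c\|y\|_1)$. This is (14) if all coordinates of $j^z+y$ are positive. Otherwise $\|y\|_1\ge\eta K$, and it follows from $0\le\Gamma_i\le cK$.

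Since $\|y\|_1\le\|y\|_2^2$ and $c/A\to0$, both minima in Lemma 9 are attained at $j^z$. By (15), with probability $1-o(1)$,

$$h(Y_w|M_1)-h(Y_w|M_2)=B\big(T-1+\sigma(z)\big)+o(B). \tag{16}$$

Put $\Delta=\eta B/100$ and $\epsilon=\eta^2/100$. We show that at least one of the sources $(M_1,X)$ and $(M_2,X)$ has the property in Theorem 3(a).

Suppose neither does. Then, for $i=1,2$, the source $(M_i,X)$ has a variable $U_i$ with $\log|\mathcal U_i|\le\Delta$ whose failure probability $p_i(w)=P(|D_w|>\Delta)$ satisfies $\int_{\mathcal O}p_i<\epsilon$. Generate both variables on the same probability space.

Let $w\in\mathcal O_z$. By (6) and (16), except with probability $p_1(w)+p_2(w)+o(1)$,

$$\Big|H_{U_1}(Y_w|M_1)-H_{U_2}(Y_w|M_2)-B\big(T-1+\sigma(z)\big)\Big|\le4\Delta+o(B)<B/2.$$

So $\sigma(z)$ can be guessed from $(U_1,U_2)$ with error probability at most $\inf_{\mathcal O_z}(p_1+p_2)+o(1)$. The average of these errors over $z\in\mathcal Z$ is at most $2\epsilon/\eta^2+o(1)<1/10$.

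The bits $\sigma(z)$ are independent and fair, and the binary entropy of $1/10$ is less than $1/2$. Fano's inequality and concavity therefore give

$$2\Delta\ge I(\sigma;U_1,U_2)\ge|\mathcal Z|/2\ge\eta B/2.$$

This contradicts $\Delta=\eta B/100$. ∎
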